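\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\title{Flats Tangent to $(k+1)(n-k)$ Spheres in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $k$ and $n$, we determine the number of complex $k$-flats tangent to
$(k+1)(n-k)$ general spheres in $\R^n$. We construct unit spheres for which the
logarithm of the number of real common tangent flats is asymptotic to the
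logarithm of the complex number, as $k$ and $n-k$ grow. The main step shows that
the variety of orthogonal projection matrices of any size and rank has a linear
section all of whose points are real.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-flat} is an affine subspace of dimension $k$. The $k$-flats in $\R^n$
depend on $N:=(k+1)(n-k)$ parameters, which leads to the following problem.

\medskip
\begin{description}
\item[Given] $N$ spheres in $\R^n$, in general position.\smallskip
\item[Question] How many complex $k$-flats touch all of them, and how many of
these flats can be real?
\end{description}
\medskip

Equivalently, we look for the flats at prescribed distances from $N$ points. Such
systems arise when a flat is fitted to data so as to minimize the largest error
(compare~\cite{FKS}). The second half of the question is an instance of Fulton's
problem on real solutions in enumerative geometry~\cite[p.~55]{Fu96}.

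For lines, the answer is due to Macdonald, Pach, and Theobald~\cite{MPT} when
$n=3$, and to Sottile and Theobald~\cite{ST02} in general.

\begin{prop}\label{prop:lines}
For $n\ge3$, the number of complex lines tangent to $2n-2$ general spheres in
$\R^n$ is $3\cdot2^{n-1}$, and this number is attained by real lines and unit
spheres.
\end{prop}

Sottile and Theobald later treated all $k$ for general quadrics in place of
spheres~\cite{ST05}. Spheres are far from general, and their tangency equations
have large excess components. For lines one can eliminate these and apply
B\'ezout's Theorem in the space of directions. For $2\le k\le n-2$ we know of no
earlier determination of the complex number, nor of a comparable real
construction.

Call a complex flat \emph{nondegenerate} if the dot product is nondegenerate on
its space of directions. Every real flat is nondegenerate. For polynomials
$f_1,\dots,f_r$ in $t$, let $\psi(f_1,\dots,f_r)$ be the sum of all $r\times r$
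minors of the matrix whose $a$th row lists the coefficients of $1,t,t^2,\dots$ in
$f_a$. Our first result is the complex count.

\begin{thm}\label{thm:count}
Let $1\le k\le n-1$ and $m:=n-k$. The number of nondegenerate complex $k$-flats
tangent to $N$ general spheres in $\R^n$ is
\[
 \tau(k,n)=
 \begin{cases}
 2^{k+1}\,\psi(f_1,\dots,f_k),\quad f_a=(2+t)(1+t)^{n-2k+2a-3},& n\ge 2k+1,\\[3pt]
 2^{m}\,\psi(g_1,\dots,g_m),\quad\ \ g_a=(1+t)^{n-2m+2a-1},& n\le 2k.
 \end{cases}
\]
For arbitrary spheres, at most $\tau(k,n)$ nondegenerate common tangent flats are
isolated.
\end{thm}

For $k=1$ and $n\ge3$ this is $4\cdot3\cdot2^{n-3}$, as in
Proposition~\ref{prop:lines}. Further values are in Table~\ref{ta:values}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
 $n$   & 4 & 5 & 6 & 7 & 8\\\hline\hline
 $k=1$ & 24 & 48 & 96 & 192 & 384\\\hline
 $k=2$ & 40 & 184 & 640 & 2296 & 8400\\\hline
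 $k=3$ & 16 & 140 & 992 & 7056 & 40896\\\hline
\end{tabular}\smallskip
\end{center}
\caption{The numbers $\tau(k,n)$}\label{ta:values}
\end{table}

A solution of a square system is \emph{simple} if the Jacobian does not vanish
there. Let $R(k,n)$ be the largest number of simple real common tangent $k$-flats
to $N$ \emph{unit} spheres in $\R^n$. Simple solutions survive a perturbation
into general position, and $R(k,n)\le\tau(k,n)$. Our main result says that the
problem is fully real on the logarithmic scale.

\begin{thm}\label{thm:real}
Let $1\le k\le n-2$ and $\kappa:=\min(k+1,n-k)$.
\begin{enumerate}
\item[(a)] We have $R(k,n)\ge\tau(k,n)/(22\kappa)^n$. As $\kappa\to\infty$,
uniformly in $n$,
\[
  \frac{\log R(k,n)}{\log\tau(k,n)}\ =\ 1-O\Bigl(\frac{\log\kappa}{\kappa}\Bigr).
\]
\item[(b)] For fixed $k\ge2$, we have $\lim_{n\to\infty}\tau(k,n)^{1/n}=2^k$ and
\[
  \liminf_{n\to\infty}R(k,n)^{1/n}\ \ge\ \bigl(1+2^{1/(k-1)}\bigr)^{k-1}
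  \ \ge\ 2^{k-1/2}.
\]
\end{enumerate}
\end{thm}

When $k$ and $n-k$ are comparable, $\log\tau(k,n)$ has order $n^2$, and the loss
in~(a) has order $n\log n$. For planes, (b) compares $3^n$ real solutions with
$4^n$ complex ones, up to subexponential factors. We do not prove that
$R(k,n)=\tau(k,n)$; this remains open for $2\le k\le n-2$.

Part~(a) comes from a construction in which no solutions are lost. Let $\cP(k,w)$
be the variety of complex symmetric $w\times w$ matrices $\Pi$ of rank $k$ with
$\Pi^2=\Pi$. Its real points are the orthogonal projections onto the
$k$-dimensional subspaces of $\R^w$.

\begin{thm}\label{thm:witness}
For $0<k<w$, some real affine subspace of codimension $k(w-k)$ meets $\cP(k,w)$
transversally in $\deg\cP(k,w)$ real points.
\end{thm}

The degree of $\cP(k,w)$ was studied by Devriendt, Friedman, Reinke, and
Sturmfels~\cite{DFRS} and computed by Lim and Ye~\cite{LY}. Both papers consider
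its degeneration to matrices of square zero, which we use as well. The analogue
of Theorem~\ref{thm:witness} for $\mathrm{SO}(n)$ was conjectured
in~\cite{BBBKR}, and the case $n=4$ is in~\cite{BG}.

We prove Theorem~\ref{thm:count} in Section~\ref{sec:count} and
Theorem~\ref{thm:witness} in Section~\ref{sec:proj}. There we degenerate one
equation at a time, following the method of Sottile~\cite{So99} and
Vakil~\cite{Va} in the real Schubert calculus. The difficulty is that the real
points of $\cP(k,w)$ are compact, and no triangular group acts on this variety.
We borrow such an action from the larger variety of all idempotent matrices.
Sections~\ref{sec:flats} and~\ref{sec:fixed} pass from linear equations to
spheres and prove the two parts of Theorem~\ref{thm:real}.
Section~\ref{sec:quadrics} compares spheres with general quadrics.

\section{Polynomial Formulation and the Complex Count}\label{sec:count}

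We write $x\cdot y$ for the bilinear dot product on $\C^n$ and $x^2$ for
$x\cdot x$. A nondegenerate $k$-flat is $\{x: Px=p\}$ for a unique
$P\in\cP(m,n)$ and a unique $p$ with $Pp=p$. Put $q:=p^2$. The flat is tangent to
the sphere with center $c$ and radius $r$ exactly when $(Pc-p)^2=r^2$, that is,
\begin{equation}\label{eq:tangent}
  c^\T Pc-2\,p\cdot c+q\ =\ r^2 .
\end{equation}
This equation is linear in $(P,p,q)$. Let $X$ be the irreducible affine variety,
of dimension $N$, formed by these triples.

As $c$ varies, the linear forms on the left of~\eqref{eq:tangent} have no common
zero but the origin. So $N$ general ones have no common zero on the part at
infinity of $X$, which has dimension $N-1$. They therefore define a finite map
$X\to\C^N$ of degree $\deg X$. Hence general spheres have exactly $\deg X$
nondegenerate common tangent flats, all simple. By the refined B\'ezout
Theorem~\cite[\S12.3]{Fu84}, arbitrary spheres have at most $\deg X$ isolated
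ones. It remains to compute this degree.

Let $S$ be the tautological bundle on the Grassmannian $\Gr(r,w)$ of
$r$-dimensional subspaces of $\C^w$, and let $x_1,\dots,x_r$ be the Chern roots
of $S^*$. For a polynomial $\varphi$ put
\[
 J(r,w;\varphi)\ :=\ \int_{\Gr(r,w)}\ \prod_{a\le b}\frac{x_a+x_b}{1-x_a-x_b}\
 \prod_a\varphi(x_a).
\]

\begin{lemma}\label{lem:degree}
We have $\deg X=2J(k,n;1+x)$ if $n\ge2k+1$, and $\deg X=J(m,n+1;1)$ if $n\le2k$.
\end{lemma}

\begin{proof}
For an affine variety $V$, let $\widehat V$ be the closure of
$\{(\lambda,\lambda v):\lambda\in\C,\ v\in V\}$. Then $\deg V$ is the degree of
the cycle that $\lambda=0$ cuts on $\widehat V$. We also use that if a subbundle
$E$ of a trivial bundle over a projective variety maps birationally onto a cone,
then the cone has degree $\int 1/c(E)$.

\smallskip\noindent\emph{Case 1: $n\ge2k+1$.}
Put $U:=1-P$, and let $X'$ be the variety of pairs $(U,p)$. On $\widehat{X'}$ we
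have $U^2=\lambda U$, $Up=0$, and $\operatorname{rank}U\le k$. A symmetric matrix
$U$ of rank $k$ is a subspace $S$, its image, together with a nondegenerate
element of $\Sym^2S$. Writing $\Omega$ for the dot product, the equations become
\begin{equation}\label{eq:family}
   \Omega|_S\ =\ \lambda\,U^{-1},\qquad p\in S^\perp .
\end{equation}
The section $S\mapsto\Omega|_S$ of $\Sym^2S^*$ is transversal to zero. Indeed,
its derivative in the direction $\phi\colon S\to\C^n$ is
$\Omega(\phi x,y)+\Omega(x,\phi y)$, and every symmetric form arises this way.
So~\eqref{eq:family} is smooth over the $\lambda$-line along $\lambda=0$. Its
zero fiber therefore lies in $\widehat{X'}$ with multiplicity one. This fiber is
dense in the total space of $\Sym^2S\oplus S^\perp$ over the variety of isotropic
$k$-dimensional subspaces.

The pairs with $U^2=0$, $Up=0$ and $U$ of rank $j<k$ form a set of dimension
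$(j+1)(n-j)<N$, and contribute nothing. The isotropic subspaces have class
$\prod_{a\le b}(x_a+x_b)$, and $1/c(S^\perp)=c(S^*)$. Thus
$\deg X'=J(k,n;1+x)$.

Since $\dim S^\perp>n/2$, the form $p^2$ does not vanish identically on
$S^\perp$. So the quadric $\lambda q=p^2$ in $\widehat{X'}\times\C$ has no
component inside $\lambda=0$. It cuts out $\widehat X$, and $\deg X=2\deg X'$.

\smallskip\noindent\emph{Case 2: $n\le2k$.}
Put
\[
 Q:=\begin{pmatrix}q&-p^\T\\-p&P\end{pmatrix},\qquad
 \Omega:=\operatorname{diag}(0,1,\dots,1).
\]
Then $X$ is the set of symmetric matrices of size $n+1$ and rank $m$ with
$Q\Omega Q=Q$. On the rank $m$ part of $\widehat X$ we again have
$\Omega|_S=\lambda Q^{-1}$, where $S$ is the image of $Q$. Transversality holds
as before wherever $S$ does not contain the kernel vector $e_0$ of $\Omega$.

At $\lambda=0$, the matrices of rank $j\le m$ with $e_0\notin S$ form a set of
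dimension $j(n+1-j)$. Those with $e_0\in S$ form a set whose dimension is smaller
than this by $n+1-2j>0$. So only $j=m$ and $e_0\notin S$ contributes. The same
count shows that the zero scheme of $\Omega|_S$ on $\Gr(m,n+1)$ is generically
reduced of the expected dimension. Thus $\deg X=J(m,n+1;1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The integral of a symmetric series $F$ over $\Gr(r,w)$ is the coefficient of
$(x_1\cdots x_r)^{w-1}$ in $\frac1{r!}F\prod_{a\ne b}(x_a-x_b)$. For our
integrand,
\[
 F\prod_{a\ne b}(x_a-x_b)
 \ =\ 2^r x_1\cdots x_r\prod_{a<b}(x_a^2-x_b^2)\cdot G\prod_a\varphi(x_a),
\]
where
\[
 G:=\frac{\prod_{a<b}(x_b-x_a)}{\prod_{a\le b}(1-x_a-x_b)} .
\]
Expand the Vandermonde determinant in the $x_a^2$. As $G$ is antisymmetric, its
$r!$ terms contribute equally. So $J(r,w;\varphi)$ is $2^r$ times the coefficient
of $x_1^{w-2r}x_2^{w-2r+2}\cdots x_r^{w-2}$ in $G\prod_a\varphi(x_a)$.

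The identity of Schur and Littlewood~\cite[I.5, Ex.~4]{Mac} reads
\[
 \sum_{0\le j_1<\dots<j_r}\det\bigl(y_a^{j_b}\bigr)
 \ =\ \prod_a\frac1{1-y_a}\prod_{a<b}\frac{y_b-y_a}{1-y_ay_b}.
\]
Substitute $y_a=x_a/(1-x_a)$ and divide by $\prod_a(1-x_a)$. The right side
becomes $G$. Since $x^j/(1-x)^{j+1}=\sum_i\binom ij x^i$, the coefficient of
$x_1^{i_1}\cdots x_r^{i_r}$ in $G$ is
$\psi\bigl((1+t)^{i_1},\dots,(1+t)^{i_r}\bigr)$. (These numbers are familiar from
the Segre classes of a symmetric square~\cite{LLT}.) By multilinearity, the
factor $\varphi=1+x$ replaces each $(1+t)^i$ by
$(1+t)^i+(1+t)^{i-1}=(2+t)(1+t)^{i-1}$. Now apply Lemma~\ref{lem:degree}.
\end{proof}

\begin{lemma}\label{lem:size}
We have $\log_2\tau(k,n)\ge(\kappa-1)\bigl(n/6-\log_2(n+1)\bigr)$ whenever the
last factor is positive. For fixed $k$, we have $\tau(k,n)^{1/n}\to2^k$.
\end{lemma}

\begin{proof}
Put $(r,u):=(k,n-2k)$ if $n\ge2k+1$, and $(r,u):=(m,n+1-2m)$ otherwise. Then
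$r\ge\kappa-1$ and $u+2r\ge n$. All minors of the matrix of binomial coefficients
are nonnegative~\cite{GV}. So $\tau(k,n)\ge2^rM_j$ for $0\le j\le u$, where
\[
 M_j:=\det\Bigl(\tbinom{u+2a}{j+b}\Bigr)_{a,b=0}^{r-1}
 \ =\ 2^{\binom r2}\prod_{a=0}^{r-1}\frac{\binom{u+2a}{j}}{\binom{j+a}{a}}
\]
by Vandermonde's formula. If $r\ge n/3$, then $2^rM_0\ge2^{rn/6}$. Otherwise
$u>n/3$, and we take $j=\lfloor u/2\rfloor$. From $\binom{j+a}a\le2^{j+a}$ we get
$M_j\ge\bigl(2^{u/2}/(u+1)\bigr)^r$. This proves the first claim.

For fixed $k$, the same minor is at least $2^{kn}n^{-O(1)}$. Conversely, $\psi$
is at most the product of the row sums, so $\tau(k,n)=O(2^{kn})$.
\end{proof}

\section{Real Projections}\label{sec:proj}

Fix $0<k<w$, and put $d:=k(w-k)$ and $\cP:=\cP(k,w)$. Let $\cO$ be the conjugacy
class of all idempotent $w\times w$ matrices of rank $k$. It has dimension $2d$.
For a set $Y$ of matrices, $Y^\sym$ denotes the symmetric matrices in $Y$, so
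$\cP=\cO^\sym$.

The group $B$ of invertible lower triangular matrices, with Lie algebra $\fb$,
acts by conjugation. In this section, \emph{orbit} means $B$-orbit. We use two
known facts.
\begin{enumerate}
\item[(O1)] Every orbit in $\cO$ contains a matrix in \emph{normal form}
\cite{MO,Ya}. This means that $\{1,\dots,w\}$ is partitioned into singletons and
pairs, not necessarily of adjacent indices, and the matrix is block diagonal for
this partition, with blocks $(0)$, $(1)$, or
$\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. In
particular, $\cO$ has finitely many orbits.
\item[(O2)] There are finitely many orbits of matrices with square
zero~\cite{BR}.
\end{enumerate}
We will cut orbit closures by the hyperplanes of single matrix entries. For
matrices of square zero, this device is used in~\cite{KZ}.

The trace pairing identifies $\fb^*$ with the matrices modulo the strictly lower
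triangular ones. Let $\rho(Z)$ be the dimension of the orbit of the image of $Z$
in $\fb^*$. This is the rank of the skew form $\tr(Z[A,A'])$ on $\fb$, so it is
even. It is constant on each orbit $Y$, and we write $\rho(Y)$ for its value. If
$Y$ lies in the conjugacy class $C$, put $\delta(Y):=\dim Y-\frac12\dim C$.

\begin{lemma}\label{lem:transversal}
The variety $C^\sym$ is smooth and meets $Y$ transversally in $C$. The set
$Y^\sym$ is empty or smooth of pure dimension $\delta(Y)$, and
$\delta(Y)\le\rho(Y)/2$.
\end{lemma}

\begin{proof}
The tangent space $[\mathfrak{gl}_w,Z]$ of $C$ carries the symplectic form
$([A,Z],[A',Z])\mapsto\tr(Z[A,A'])$. Suppose $Z$ is symmetric. The
$(+1)$-eigenspace of transposition on this space is $[\mathfrak{so}_w,Z]$, and
the $(-1)$-eigenspace consists of the $[A,Z]$ with $A$ symmetric. Both are
isotropic. So the fixed locus $C^\sym$ is smooth of dimension $\frac12\dim C$,
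with tangent space $[\mathfrak{so}_w,Z]$. Transversality follows from
$\fb+\mathfrak{so}_w=\mathfrak{gl}_w$.

For any $Z\in Y$, the symplectic form has rank $\rho(Y)$ on $V:=[\fb,Z]$. Hence
$\dim V-\rho(Y)=\dim(V\cap V^\perp)\le\dim C-\dim V$, which is the inequality.
\end{proof}

Call an orbit $Y\subset\cO$ \emph{balanced} if $\delta(Y)=\rho(Y)/2$. The open
orbit is balanced, with $\delta=d$. Put $W_Y:=\overline Y\cap\cP$. Every
component of this intersection in the smooth variety $\cO$ has dimension at least
$\delta(Y)$. By Lemma~\ref{lem:transversal}, $W_Y$ is therefore the closure of
$Y^\sym$.

Order the positions $(i,j)$ with $i<j$ row by row from the top, and from right to
left within a row. The \emph{pivot} of $Y$ is the first position $\pi=(i,j)$ such
that the entry $Z_\pi$ is not identically zero on $Y$, if there is one. All
earlier entries vanish on $\overline Y$, so
\begin{equation}\label{eq:semi}
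  (gZg^{-1})_\pi\ =\ g_{ii}\,g_{jj}^{-1}\,Z_\pi
  \qquad\text{for } g\in B,\ Z\in\overline Y .
\end{equation}
Thus $Z_\pi$ has no zero on $Y$. A \emph{successor} of $Y$ is an orbit of
codimension one in $\overline Y$ on which $Z_\pi$ vanishes. The zero set of
$Z_\pi$ in $\overline Y$ is the union of the closures of the successors.

The next lemma prevents solutions from escaping to infinity. The \emph{asymptotic
cone} of a variety is the set of limits of $t_\nu Z_\nu$, with $Z_\nu$ in the
variety and $t_\nu\to0$.

\begin{lemma}\label{lem:infinity}
Let $Y$ be balanced, with pivot $\pi$. Then every successor of $Y$ is balanced.
Moreover, the zero set of $Z_\pi$ in the asymptotic cone of $W_Y$ has dimension
less than $\delta(Y)$.
\end{lemma}

\begin{proof}
The image in $\fb^*$ of a normal form in $Y$ is $D+E$, where $D$ is diagonal and
$E$ has one nonzero entry above the diagonal for each pair. The group $B$ fixes
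$D\in\fb^*$, so the image of $Y$ is $D+BE$. The orbit $BE$ has dimension
$\rho(Y)$, and its entry in position $\pi$ is nowhere zero. It is a cone, because
the pairs are disjoint and so $E$ can be rescaled by diagonal matrices.

Consequently $\overline Y$ maps into $D+\overline{BE}$, and the asymptotic cone
of $\overline Y$ maps into $\overline{BE}$. A point $Z$ of either set with
$Z_\pi=0$ gives a point of $\overline{BE}\setminus BE$. Hence
\[
  \rho(Z)\ \le\ \rho(Y)-2\ =\ 2\delta(Y)-2 .
\]
For a successor $Y'$ we get
$\delta(Y)-1=\delta(Y')\le\rho(Y')/2\le\delta(Y)-1$, so $Y'$ is balanced.

The asymptotic cone of $W_Y$ consists of symmetric matrices of square zero. By
(O2), its part with $Z_\pi=0$ is covered by finitely many sets $Y_\infty^\sym$,
where $Y_\infty$ is an orbit with $\rho(Y_\infty)\le2\delta(Y)-2$. These have
dimension less than $\delta(Y)$, by Lemma~\ref{lem:transversal}.
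\end{proof}

The following lemma is the source of reality.

\begin{lemma}\label{lem:branches}
Let $Y\subset\cO$ have pivot $\pi$, and let $Y'$ be a successor. There is an
integer $\mu=\mu(Y,Y')$ with the following property. Near each point of $Y'$, the
variety $\overline Y$ is a union of $\mu$ smooth branches that contain $Y'$ and
are otherwise disjoint, and $Z_\pi$ is a local equation for $Y'$ on each branch.
At a real point of $Y'$, every branch is real.
\end{lemma}

\begin{proof}
Let $y\in Y'$ be in normal form. A real point $Z$ of $Y'$ is conjugate to $y$ by
a real element of $B$, since $gy=Zg$ is a real linear condition on $g$. So it
suffices to work at $y$.

Let $\Theta\subset B$ be the torus of diagonal matrices that are constant on each
part of the partition of $y$. It fixes $y$. For parts $I$ and $J$, it acts on the
block $(I,J)$ of $T_y\cO$ by the character $t_I/t_J$. The diagonal blocks of
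$T_y\cO$ lie in $T_yY'=[\fb,y]$, by a $2\times2$ computation. So $T_yY'$ has a
real complement $M=\bigoplus_{I\ne J}M_{IJ}$, with $M_{IJ}$ in the block $(I,J)$.

For $v\in T_y\cO$ we have $v=yv+vy$ and $yvy=0$, so $[[v,y],y]=v$. Hence
\[
  \phi(v):=e^{[v,y]}\,y\,e^{-[v,y]}
\]
is a real $\Theta$-equivariant chart of $\cO$ at $y$. If $v$ lies in a single
off-diagonal block, then $\phi(v)=y+v$. The map $(g,v)\mapsto g\phi(v)g^{-1}$ on
$B\times M$ is a submersion at $(1,0)$. It identifies $\overline Y$ near $y$ with
the product of $Y'$ and the germ at $0$ of the $\Theta$-stable curve
$\Gamma:=\{v\in M:\phi(v)\in\overline Y\}$.

The torus fixes no nonzero vector of $M$. So each branch of $\Gamma$, with $0$
removed, lies in a one-dimensional $\Theta$-orbit with $0$ in its closure. The
characters occurring in a vector of such an orbit are positive multiples of one
another. Hence the vector lies in a single $M_{IJ}$, and the branch is a line
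$\C v$. On this line $\phi(sv)=y+sv$, so $Z_\pi$ is a linear function of $s$. It
is not zero, because $y+sv\in Y$ for small $s\ne0$. With~\eqref{eq:semi}, this
proves everything except that the line is real.

That is clear if $\dim M_{IJ}=1$. The block $(I,J)$ of $T_y\cO$ has dimension two
if $I$ and $J$ are both pairs, and at most one otherwise. Suppose they are pairs.
If this block contains a position below the diagonal, then the corresponding
matrix unit lies in $\fb$ and does not commute with $y$, so $\dim M_{IJ}\le1$.
There remains the case where both elements of $I$ are less than both elements of
$J$. Then the block of $v$ has the form
\[
  \begin{pmatrix}\xi&\eta\\-\eta&-\xi\end{pmatrix}.
\]
Suppose $\eta(\eta^2-\xi^2)\ne0$. Then the $4\times4$ submatrix of $y+v$ on
$I\cup J$ has a nonzero upper right entry and an invertible upper right
$2\times2$ block. Both properties are invariant under lower triangular
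conjugation. The only $4\times4$ normal form with both is the one with pairs
$\{1,4\}$ and $\{2,3\}$. So all such matrices $y+v$ lie in a single orbit. That
orbit is not $Y$, since $\Gamma$ is a curve. Our line is therefore one of
$\eta=0$, $\eta=\xi$, $\eta=-\xi$, and these are real.
\end{proof}

By Lemma~\ref{lem:transversal}, each branch is transversal to $\cP$. Thus
Lemma~\ref{lem:branches} also holds, with the same $\mu$, for $W_Y$ along
$(Y')^\sym$.

A \emph{chain} is a sequence $Y_0,Y_1,\dots,Y_d$ in which $Y_0$ is the open orbit
and each later orbit is a successor of the one before. Its \emph{weight} is
$\prod_s\mu(Y_s,Y_{s+1})$. All orbits in a chain are balanced, and
$\delta(Y_s)=d-s$. The pivots $\pi_0,\dots,\pi_{d-1}$ of $Y_0,\dots,Y_{d-1}$ are
strictly increasing.

An orbit has no pivot exactly when its normal form is diagonal, that is, when
$\rho=0$. So a balanced orbit has a pivot exactly when $\delta>0$. The orbit
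$Y_d$ consists of lower triangular matrices with a fixed diagonal, and
$Y_d^\sym$ is a single real point.

\begin{prop}\label{prop:chains}
The degree of $\cP$ is the total weight of all chains.
\end{prop}

\begin{proof}
Let $Y$ be balanced with pivot $\pi$. By Lemma~\ref{lem:infinity}, the hyperplane
$Z_\pi=0$ meets the projective closure of $W_Y$ properly, with no component at
infinity. By Lemma~\ref{lem:branches} and B\'ezout's Theorem,
\[
  \deg W_Y\ =\ \sum_{Y'}\mu(Y,Y')\deg W_{Y'},
\]
summed over the successors of $Y$. Iterate this, starting from $W_{Y_0}=\cP$.
\end{proof}

Now choose a vector $A_\pi\in\R^d$ for each position $\pi$ above the diagonal.
Call a chain \emph{admissible} if $A_{\pi_0},\dots,A_{\pi_{d-1}}$ are linearly
independent.

\begin{prop}\label{prop:induction}
There are numbers $\omega_\pi>0$ and a vector $b\in\R^d$ such that the number of
simple real solutions $\Pi\in\cP$ of
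\begin{equation}\label{eq:system}
  \sum_\pi\omega_\pi\,\Pi_\pi\,A_\pi\ =\ b
\end{equation}
is at least the total weight of the admissible chains.
\end{prop}

\begin{proof}
A \emph{segment} is an initial part $\sigma=(Y_0,\dots,Y_s)$ of an admissible
chain. Let $V_\sigma$ be the span of $A_{\pi_0},\dots,A_{\pi_{s-1}}$. Let
$(*_\sigma)$ be the system~\eqref{eq:system} taken modulo $V_\sigma$, with
$\Pi\in Y_s^\sym$. It consists of $d-s$ equations on a manifold of dimension
$d-s$, and involves $\omega_\pi$ only for $\pi\ge\pi_s$. Put $\nu(\sigma):=1$ if
$s=d$, and otherwise
\[
  \nu(\sigma):=\sum_{\sigma'}\mu(Y_s,Y')\,\nu(\sigma'),
\]
summed over the segments $\sigma'=(Y_0,\dots,Y_s,Y')$.

We claim that $\omega$ and $b$ can be chosen so that every $(*_\sigma)$ has at
least $\nu(\sigma)$ simple real solutions. The case $s=0$ is the proposition, and
the case $s=d$ holds for any choice. We choose the $\omega_\pi$ from the last
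position to the first. Fix $\pi$, and suppose that $b$ and all later weights have
been chosen so that the claim holds for segments whose last orbit has a pivot
after $\pi$, or none.

Let $\sigma$ end in an orbit $Y$ with pivot $\pi$. Let $\sigma'$ extend it by
$Y'$, and let $\Pi'$ be one of the solutions found for $(*_{\sigma'})$. Since
$V_{\sigma'}=V_\sigma\oplus\R A_\pi$, there is a real number $c$ with
\[
  cA_\pi+\sum_{\pi'>\pi}\omega_{\pi'}\Pi'_{\pi'}A_{\pi'}\ \equiv\ b
  \pmod{V_\sigma}.
\]
We may assume $c\ne0$. Indeed, moving $b$ slightly in the direction $A_\pi$
changes $c$ and leaves $\Pi'$ fixed, while all simple solutions found so far
persist. We do this in turn for the finitely many triples
$(\sigma,\sigma',\Pi')$.

On each of the $\mu(Y,Y')$ real branches of $W_Y$ at $\Pi'$, take real local
coordinates $(z,x)$, with $z=\Pi_\pi$ and $x$ ranging over $(Y')^\sym$.
Substitute $z=\eps u$, where $\eps=1/\omega_\pi$. The system $(*_\sigma)$ becomes
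\[
  uA_\pi+\sum_{\pi'>\pi}\omega_{\pi'}\Pi_{\pi'}(\eps u,x)A_{\pi'}\ \equiv\ b
  \pmod{V_\sigma}.
\]
At $\eps=0$ it has the solution $(u,x)=(c,\Pi')$. This solution is simple,
because the Jacobian is block triangular. For small $\eps>0$, the Implicit
Function Theorem gives a simple real solution nearby. It has $z\ne0$, so it lies
in $Y^\sym$.

Different choices of $Y'$, $\Pi'$, and the branch give different solutions. So
$(*_\sigma)$ has at least $\nu(\sigma)$ simple real solutions. One sufficiently
large $\omega_\pi$ works for all $\sigma$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
For general vectors $A_\pi$, every chain is admissible. Combine
Propositions~\ref{prop:chains} and~\ref{prop:induction}.
\end{proof}

\begin{rem}
For $2k\le w$, the argument of Section~\ref{sec:count} gives
\[
  \deg\cP(k,w)=2^k\,\psi\bigl((1+t)^{w-2k},(1+t)^{w-2k+2},\dots,(1+t)^{w-2}\bigr).
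\]
For example, $\deg\cP(2,4)=12$ and $\deg\cP(2,5)=40$, in agreement with the value
$2\binom{2w-4}{w-2}$ found for $k=2$ in~\cite{LY}.
\end{rem}

\section{Real Flats}\label{sec:flats}

Spheres impose only very special linear conditions, so Theorem~\ref{thm:witness}
does not apply to them directly. We first describe the linear systems that
spheres can imitate. From now on $1\le k\le n-2$, $w:=n-1$, and $d:=k(w-k)$, so
that $N=d+w+1$. Let $e_1,\dots,e_w$ be the standard basis of $\R^w$.

A list of $d$ real linear forms in a symmetric $w\times w$ matrix $H$ is
\emph{attainable} if there is a set $J\subset\{1,\dots,w\}$, possibly empty, such
that
\begin{itemize}
\item the list contains the form $H_{jj}$ for each $j\in J$, and
\item every other form is $e_i^\T Hv$, where either $i\in J$, or $v$ lies in the
span of $e_{i+1},\dots,e_w$.
\end{itemize}

\begin{prop}\label{prop:imitate}
Let $\ell_1,\dots,\ell_d$ be attainable. If a system $\ell_s(\Pi)=b_s$ has $M$
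simple real solutions in $\cP(k,w)$, then $R(k,n)\ge M$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the $N$-dimensional manifold of functions
\[
  f(x)=x^\T Hx+2\,a\cdot x+h\qquad(x\in\R^w),
\]
where $H=1-\Pi$ for a real $\Pi\in\cP(k,w)$, $a\in\R^w$, and $h\in\R$. By
hypothesis, prescribing suitable values for the $N$ functionals
\begin{equation}\label{eq:functionals}
   h,\quad a_1,\dots,a_w,\quad \ell_1(H),\dots,\ell_d(H)
\end{equation}
gives a system with $M$ simple solutions in $\mathcal M$. The same then holds for
all sufficiently close lists of functionals.

\smallskip\noindent\emph{Step 1: Interpolation.}
We approximate~\eqref{eq:functionals} by linear combinations of the values of $f$
at $N$ points. Let $\eps>0$ be small. The values at $0$ and at the points
$\eps^ie_i$ give $h$ and the quantities
\[
  a_i':=a_i+\tfrac12\eps^iH_{ii}\qquad(1\le i\le w).
\]
Each form $\ell_s$ uses one more point.

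For $H_{jj}$ with $j\in J$, take the point $e_j$. We have
$f(e_j)-h-2a_j'=(1-\eps^j)H_{jj}$.

For $e_i^\T Hv$, take a point very close to $e_i$ if $i\in J$, and very close to
$\eps^ie_i$ otherwise, displaced in the direction $v$. A difference quotient then
approximates the derivative $\partial_vf$ at $e_i$ or at $\eps^ie_i$ as well as
we wish. In the two cases,
\begin{align*}
 \tfrac12\partial_vf(e_i)-a'\cdot v
   &=e_i^\T Hv-\tfrac12\sum_j\eps^jv_jH_{jj},\\
 \eps^{-i}\bigl(\tfrac12\partial_vf(\eps^ie_i)-a'\cdot v\bigr)
   &=e_i^\T Hv-\tfrac12\sum_{j>i}\eps^{j-i}v_jH_{jj}.
\end{align*}
As $\eps\to0$, all these functionals tend to~\eqref{eq:functionals}. So there are
points $x_1,\dots,x_N\in\R^w$ and numbers $y_1,\dots,y_N$ such that
\begin{equation}\label{eq:interpolation}
   f(x_s)=y_s\qquad(1\le s\le N)
\end{equation}
has $M$ simple solutions in $\mathcal M$.

\smallskip\noindent\emph{Step 2: Large spheres.}
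Fix these data, and let $\eta>0$. Given $f\in\mathcal M$, write
$x_\parallel=\Pi x$ and $x_\perp=x-\Pi x$. Define a $k$-flat in
$\R^n=\R^w\times\R$ by
\begin{gather*}
 \Lambda_f:=\bigl\{(u-a_\perp,\,z(u)):\ u\in\operatorname{im}\Pi\bigr\},\\
 z(u):=\eta^{-1}+\eta\bigl(a\cdot u+\tfrac12(h-a_\perp^2+a_\parallel^2)\bigr).
\end{gather*}
The map $f\mapsto\Lambda_f$ is a diffeomorphism onto the open set of flats that
project injectively to $\R^w$. The squared distance from $\Lambda_f$ to the point
$(x,\eta y/2)$ is
\[
 (x_\perp+a_\perp)^2+
 \frac{\bigl(z(x_\parallel)-\eta y/2\bigr)^2}{1+\eta^2a_\parallel^2}
 \ =\ \eta^{-2}+f(x)-y+O(\eta^2),
\]
where the error term is analytic in $(f,\eta)$.

Take the spheres of radius $1/\eta$ with centers $(x_s,\eta y_s/2)$. For small
$\eta$, their tangency equations are a small perturbation
of~\eqref{eq:interpolation}. So they have at least $M$ simple real solutions.
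Scaling by $\eta$ makes all radii equal to $1$.
\end{proof}

This construction uses up one dimension. The next lemma bounds the cost.

\begin{lemma}\label{lem:compare}
We have $\tau(k,n)\le8^n\deg\cP(k,n-1)$.
\end{lemma}

\begin{proof}
Consider the variety of tuples $(\Pi,v,vv^\T,p,p^2)$ with $\Pi\in\cP(k,n-1)$ and
$v,p\in\C^n$. It is a product, of degree $2^{n+1}\deg\cP(k,n-1)$. Let
$\widetilde\Pi:=\Pi\oplus(1)$, and impose
\[
  \tr(vv^\T)=1,\qquad \widetilde\Pi v=v,\qquad(\widetilde\Pi-vv^\T)p=0 .
\]
In our coordinates these are one linear equation and $2n-1$ quadratic ones. By
the B\'ezout inequality~\cite{He}, the degrees of the components of the solution
set add up to at most $8^n\deg\cP(k,n-1)$.

Setting $P:=1-\widetilde\Pi+vv^\T$ and $q:=p^2$ defines an affine-linear map from
this set to $X$. Its image contains every real flat whose direction space $U$
does not contain $e_n$. Indeed, let $\Pi$ be the projection onto the image $U'$
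of $U$ in $\R^{n-1}$, and let $v$ be a unit normal to $U$ in $U'\oplus\R e_n$.
These flats are Zariski dense in $X$, and affine-linear maps do not increase
degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}\,(a)]
The \emph{type} of a chain is $(c_1,\dots,c_{w-1})$, where $c_i$ is the number of
its pivots in row $i$. Since $\sum c_i=d$ and $d/n\le\kappa-1$, the number of
types is at most
\[
  \binom{d+n}{n}\ \le\ \bigl(e(1+d/n)\bigr)^n\ \le\ (e\kappa)^n .
\]
By Proposition~\ref{prop:chains}, the chains of some type $(c_1,\dots,c_{w-1})$
have total weight at least $\deg\cP(k,w)/(e\kappa)^n$.

Write $\R^d=\bigoplus_i\R^{c_i}$, and choose $A_{(i,j)}$ to be a general vector
in the $i$th summand. Every chain of the chosen type is then admissible. Each
equation of~\eqref{eq:system} involves only the entries to the right of the
diagonal in a single row. So the system is attainable, with $J=\emptyset$.
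Propositions~\ref{prop:induction} and~\ref{prop:imitate} and
Lemma~\ref{lem:compare} give
\[
  R(k,n)\ \ge\ \frac{\deg\cP(k,n-1)}{(e\kappa)^n}\ \ge\
  \frac{\tau(k,n)}{(8e\kappa)^n}\ \ge\ \frac{\tau(k,n)}{(22\kappa)^n}.
\]
For large $\kappa$, Lemma~\ref{lem:size} gives
$\log_2\tau(k,n)\ge(\kappa-1)n/12$. The asymptotic statement follows.
\end{proof}

\section{Flats of Fixed Dimension}\label{sec:fixed}

When $k$ is small, the restriction to one type of chain is too costly. We use
matrices of low rank instead, and allow equations in both their rows and their
columns.

Fix $k\ge2$ and put $s:=k-1$. For $\alpha,\beta\ge s$, let $\Delta$ be the
variety of $\alpha\times\beta$ matrices of rank at most $s$. Its dimension is
$s(\alpha+\beta-s)$, and Giambelli's formula~\cite[Ex.~14.4.14]{Fu84} can be
written as
\begin{equation}\label{eq:giambelli}
 \deg\Delta\ =\ \prod_{i=0}^{s-1}
 \binom{\alpha+\beta-2s+i}{\alpha-s}\Big/\binom{\alpha-s+i}{i}.
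\end{equation}

\begin{lemma}\label{lem:rank}
There is a real system of $s$ linear equations on each column, and $s$ linear
equations on each of the last $\alpha-s$ rows, with $\deg\Delta$ simple real
solutions in $\Delta$. The first $s$ rows of every one of these solutions can be
taken linearly independent.
\end{lemma}

\begin{proof}
The ideal of $\Delta$ has a squarefree initial ideal~\cite{St90}. So for suitable
integers $\omega_{ij}$, rescaling the entries by $t^{\omega_{ij}}$ degenerates
$\Delta$, flatly as $t\to0$, to a reduced union of $\deg\Delta$ coordinate
subspaces $\C^F$. Each set $F$ of entries has $\dim\Delta$ elements and is
algebraically independent on $\Delta$.

We claim that the entries in $F$ can be matched with the equations, each entry
with an equation on its row or on its column. Suppose $F'\subset F$ meets
$\alpha'$ rows and $\beta'$ columns. These carry at least
$s\max(\alpha'-s,0)+s\beta'$ equations. If $\alpha',\beta'\ge s$, then
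$|F'|\le s(\alpha'+\beta'-s)$ by algebraic independence. Otherwise
\[
  |F'|\ \le\ \alpha'\beta'\ \le\ s\max(\alpha'-s,0)+s\beta' .
\]
Hall's Theorem proves the claim.

It follows that a general real system of the stated shape has exactly one
solution on each $\C^F$, and that all coordinates of this solution in $F$ are
nonzero. The limit is smooth at these points, so they deform to simple real
solutions for small $t>0$. Undoing the rescaling preserves the shape of the
system. Finally, a small general change of the constant terms moves the solutions
into any given dense Zariski open subset of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}\,(b)]
The statement on $\tau$ is in Lemma~\ref{lem:size}. Let $\alpha,\beta\ge s$
satisfy $\alpha+\beta=w-k$. Divide $\{1,\dots,w\}$ into consecutive intervals
$I,J,K$ of sizes $\alpha,\beta,k$. Given vectors $y_i\in\R^k$ for
$i\in I\cup J$, form the $w\times k$ matrix with rows $\eps y_i$ followed by the
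identity matrix. Let $\Pi$ be the projection onto its column space. For
$\eps\ne0$, the $y_i$ are local coordinates on $\cP(k,w)$, and
\[
  \eps^{-2}\,\Pi_{ij}=y_i\cdot y_j+O(\eps^2),\qquad
  \eps^{-1}\,\Pi_{i,\alpha+\beta+l}=y_{i,l}+O(\eps^2)
\]
for $i,j\in I\cup J$ and $1\le l\le k$. Consider the following $d$ equations:
\begin{enumerate}
\item[(1)] $y_j^2=1$ for $j\in J$, and $y_{i,k}=0$ for $i\in I$;
\item[(2)] $y_{i,l}=\delta_{il}$ for $1\le i,l\le s$;
\item[(3)] the equations of Lemma~\ref{lem:rank} for the matrix
$L:=(y_i\cdot y_j)_{i\in I,\,j\in J}$.
\end{enumerate}
They are the limit, as $\eps\to0$, of an attainable system in $\Pi$ with
distinguished set $J$. So any simple real solutions that they have count toward
$R(k,n)$, by Proposition~\ref{prop:imitate}.

By~(1), we may write $y_i=(x_i,0)$ for $i\in I$ and
$y_j=\bigl(\xi_j,\pm\sqrt{1-\xi_j^2}\bigr)$ for $j\in J$, with $x_i,\xi_j\in\R^s$.
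Then $L=(x_i\cdot\xi_j)$ does not depend on the signs. By~(2), the $\xi_j$ are
the columns of the first $s$ rows of $L$. Where these rows are independent, the
$\xi_j$ and the remaining $x_i$ are coordinates on $\Delta$.

After multiplying the constant terms in~(3) by a small number, all solutions from
Lemma~\ref{lem:rank} have $\xi_j^2<1$. Each then gives $2^\beta$ simple real
solutions of (1)--(3). Thus
\[
  R(k,n)\ \ge\ 2^\beta\deg\Delta\ \ge\
  n^{-O(1)}\,2^\beta\binom{\alpha+\beta}{\beta}^{s},
\]
by~\eqref{eq:giambelli}. Choose $\beta$ to maximize
$2^{\beta/s}\binom{\alpha+\beta}\beta$. This maximum is at least
$(1+2^{1/s})^{\alpha+\beta}/n$ by the Binomial Theorem, and it satisfies
$\alpha,\beta\ge s$ for large $n$. Since $\alpha+\beta=n-1-k$, we obtain
$\liminf R(k,n)^{1/n}\ge(1+2^{1/s})^s$. Finally,
$1+2^{1/s}\ge2\cdot2^{1/(2s)}$, so this is at least $2^{k-1/2}$.
\end{proof}

\section{Flats Tangent to Quadrics}\label{sec:quadrics}

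The number of $k$-flats tangent to $N$ general quadrics is $2^N$ times the degree
of $\Gr(k+1,n+1)$ in its Pl\"ucker embedding, and all of them can be
real~\cite{ST05}. Table~\ref{ta:quadrics} compares this with
Theorem~\ref{thm:count} for planes.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
 $n$ & 4 & 5 & 6\\\hline\hline
 spheres  & 40 & 184 & 640\\\hline
 quadrics & 320 & 21504 & 1892352\\\hline
\end{tabular}\smallskip
\end{center}
\caption{Numbers of common tangent planes}\label{ta:quadrics}
\end{table}

For lines, the difference comes from an excess component at infinity~\cite{ST02}.
For $2\le k\le n-2$ there are excess solutions in $\C^n$ as well. Suppose the dot
product has a radical of dimension at least two on the direction space of a flat.
Then the homogenized equation of any sphere restricts to a singular form on that
flat, so the flat is tangent to every sphere. This is why
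Theorem~\ref{thm:count} counts nondegenerate flats, and the variety $X$ contains
none of the excess solutions.

The question left open is whether spheres, like general quadrics, give a fully
real problem for every $k$. Theorem~\ref{thm:witness} shows that compactness of
the real Grassmannian is no obstacle to this. Our losses occur only in the
passage to spheres, which costs one dimension and restricts the shape of the
equations. The first undecided case is whether six spheres in $\R^4$ can have
$40$ real common tangent planes.

\end{document}
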